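\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\UNil}{\operatorname{UNil}}
\newcommand{\Nil}{\widetilde{\operatorname{Nil}}_0}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{A direct calculation of $\UNil_*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Connolly--Ranicki theorem that
$L_n(R[x])=L_n(R)\oplus\UNil_n(R;R,R)$ for every ring with involution $R$.
The projection onto $\UNil$ has an explicit formula on forms of degree one in $x$, and we show that it is well defined by comparing two lattices. The main tool is reduction by a sublagrangian. The same tool then calculates $\UNil_*(\Z;\Z,\Z)$, without chain bundles or symmetric $L$-theory.
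\end{abstract}
\maketitle

\section*{Introduction}

Cappell's groups $\UNil_*$ \cite{Ca} contain the obstruction to splitting a homotopy equivalence of manifolds along a two-sided hypersurface. Algebraically, they correct the Mayer--Vietoris sequence for the $L$-groups of an amalgamated free product. The basic case is
$$\UNil_n(R)~=~\UNil_n(R;R,R)~,$$
which arises from the infinite dihedral group $\Z_2*\Z_2$. Cappell \cite{Ca,CaS} found that $\UNil_0(\Z)$ vanishes and that $\UNil_2(\Z)$ is infinitely generated. Farrell \cite{Fa} bounded the exponent, and Connolly and Ko\'zniewski \cite{CK} determined $\UNil_2(\Z)$.

Give $R[x]$ the involution with $\bar x=x$, and let $NL_n(R)$ be the kernel of the split surjection $L_n(R[x])\to L_n(R)$ induced by $x\mapsto0$. Here $L_*=L_*^h$. Connolly and Ranicki \cite{CR} proved the following two theorems. The first had been obtained geometrically for group rings in \cite{RES}.

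\begin{thmA}
For every ring with involution $R$ and every $n$ there is a natural isomorphism $\UNil_n(R)\cong NL_n(R)$. Hence
$$L_n(R[x])~\cong~L_n(R)\oplus\UNil_n(R)~.$$
\end{thmA}

\begin{thmB}
The groups $\UNil_0(\Z)$ and $\UNil_1(\Z)$ are zero. With $k=\F_2[x]$ and $\wp(a)=a^2-a$, there are exact sequences
\begin{gather*}
0\to k/\F_2\xrightarrow{\wp}k/\F_2\to\UNil_2(\Z)\to0~,\\
0\to k/\F_2\xrightarrow{\wp}k/\F_2\to\UNil_3(\Z)\to k\times k\to0~.
\end{gather*}
In particular $\UNil_3(\Z)$ is killed by $4$ and is not finitely generated.
\end{thmB}

The proof of Theorem A in \cite{CR} passes through a third group, the cobordism group of Poincar\'e complexes with a nilpotent endomorphism. Its hard step is the identification of that group with $NL_*(R)$. This is taken from \cite{RES}, where it comes from the localization sequences for the two inclusions $R[x^{\pm1}]\subset R[x,x^{-1}]$. We replace all of this by Proposition \ref{key}, so that in even dimensions the proof uses only the definitions. The odd-dimensional $\UNil$-groups are defined by a Laurent extension. For them we need the Shaneson--Ranicki splitting, as \cite{CR} does, and standard facts about $\Nil$.

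The maps $r$ and $c$ below, and Lemma \ref{ident}, are those of \cite{CR} in different coordinates. Lemma \ref{higman} is Higman's trick, as used in \cite{RIV,CK}. Comparing lattices is an old idea in the $K$- and $L$-theory of Laurent extensions \cite{Bass,RIV}. The closest model for Proposition \ref{key} is the residue map of Ojanguren and Panin \cite{OP}, who assume that $2$ is invertible. The observation here is that two consecutive Laurent coefficients of a quadratic form make up a unilform, over any ring.

Theorem B was deduced in \cite{CR} from the vanishing of the symmetric $NL$-groups of $\Z$ and Weiss' theory of chain bundles \cite{We}. The extension in dimension $3$ was resolved by Banagl and Ranicki \cite{BR} with chain bundles, and by Connolly and Davis \cite{CD} with linking forms. Our proof of Theorem B is a shortened form of the second approach. The characteristic elements, the generators, the relations (\ref{rel}) and the statement of the d\'evissage are due to Connolly and Davis. We obtain the d\'evissage from a direct description of the anisotropic linking forms, and need no Witt groups of symmetric forms. The general results quoted for Theorem B are the localization sequence for inverting $2$, Arf's invariant, Seshadri's theorem, and the vanishing of $NK_1$ for regular rings.

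Theorem A is proved in \S1 and Theorem B in \S2.

\section{Unilforms and the proof of Theorem A}

\subsection{Quadratic forms}

Fix $\epsilon=(-1)^n$. An \emph{$\epsilon$-quadratic form} on an $R$-module $P$ is a function $\mu:P\to R/\{a-\epsilon\bar a\}$ together with an $\epsilon$-symmetric sesquilinear form $\hat\mu$, such that
$$\mu(av)=a\mu(v)\bar a,\quad \mu(v+w)=\mu(v)+\mu(w)+\hat\mu(v,w),\quad \hat\mu(v,v)=\mu(v)+\epsilon\overline{\mu(v)}.$$
To say that $\mu$ vanishes on a submodule is to say that $\hat\mu$ does too. A sesquilinear form $\psi$ gives a quadratic form, with $\mu(v)=\psi(v,v)$ and $\hat\mu=\psi+\epsilon\psi^*$. Every quadratic form on a finitely generated (f.g.) projective module arises in this way.

For linear maps $\alpha,\beta$, the expression $\psi(\alpha v,\beta v)$ will denote the quadratic form given by $\psi(\alpha\,\cdot\,,\beta\,\cdot\,)$. With this convention
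$$\mu(\alpha v+\beta v)=\mu(\alpha v)+\mu(\beta v)+\hat\mu(\alpha v,\beta v)~,\qquad \hat\mu(v,v)=2\mu(v)$$
are identities of forms, and our computations use only these rules.

The group $L_{2n}(R)$ consists of the nonsingular forms on stably f.g.\ free modules. Two forms are identified if they become isometric after adding hyperbolic forms. A form with a stably free lagrangian is hyperbolic.

\subsection{The groups $\UNil_{2n}(R)$}

\begin{defn}[Cappell \cite{Ca}]
A \emph{unilform} $u=(P_1,P_{-1},\mu_1,\mu_{-1})$ consists of stably f.g.\ free modules $P_{\pm1}$, a perfect sesquilinear pairing $\langle~,~\rangle:P_1\times P_{-1}\to R$, and $\epsilon$-quadratic forms $\mu_{\pm1}$ on $P_{\pm1}$. Define $\rho_\delta:P_\delta\to P_{-\delta}$ for $\delta=\pm1$ by
$$\hat\mu_1(p,p')=\langle p,\rho_1p'\rangle~,\qquad\hat\mu_{-1}(f,f')=\langle\rho_{-1}f,f'\rangle~.$$
The composite $\rho=\rho_{-1}\rho_1$ is required to be nilpotent.

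A \emph{sublagrangian} is a pair of stably free direct summands $V_\delta\subseteq P_\delta$ such that $\langle V_1,V_{-1}\rangle=0$, $\rho_\delta V_\delta\subseteq V_{-\delta}$, and $\mu_\delta$ vanishes on $V_\delta$. It is a \emph{lagrangian} if also $V_1=V_{-1}^\perp$. The group $\UNil_{2n}(R)$ is the Witt group of unilforms modulo those with a lagrangian.
\end{defn}

The negative $-u$ is obtained by changing the sign of the pairing and of both forms. Given a sublagrangian, the pairing and the forms pass to the modules $V_{-\delta}^\perp/V_\delta$. The resulting unilform $u'$ is the \emph{reduction} of $u$.

\begin{lem}[cf.\ \cite{CK}]\label{red}
$[u']=[u]\in\UNil_{2n}(R)$.
\end{lem}
\begin{proof}
The graphs $\{(v,[v]):v\in V_{-\delta}^\perp\}$, for $\delta=\pm1$, form a lagrangian of $u\oplus-u'$.
\end{proof}

\subsection{Linear forms}

A \emph{linear form} is a nonsingular form
$$\theta~=~\mu+x\mu'$$
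on $P[x]$, where $\mu,\mu'$ are forms on a stably f.g.\ free $R$-module $P$. Setting $x=0$ shows that $\mu$ is nonsingular. So there is an endomorphism $\nu$ of $P$ with
$$\hat\mu'(v,w)=-\hat\mu(\nu v,w)=-\hat\mu(v,\nu w)~,\qquad\hat\theta(v,w)=\hat\mu((1-x\nu)v,w)~.$$
Given that $\mu$ is nonsingular, $\mu+x\mu'$ is nonsingular if and only if $1-x\nu$ is invertible, that is, if and only if $\nu$ is nilpotent.

\begin{lem}\label{higman}
Every element of $L_{2n}(R[x])$ is represented by a linear form.
\end{lem}
\begin{proof}
Take a representative on $P[x]$ given by $\psi_0+\dots+x^d\psi_d$, with $\psi_i:P\to P^*$ and $d\geqslant2$. Add the hyperbolic form $f(g)$ on $(P^*\oplus P)[x]$, and substitute
$$(p,f,g)~\mapsto~(p,\;f-x^{d-1}\psi_dp,\;g+xp)~.$$
The term $x^d\psi_d(p,p)$ cancels, and the remaining terms have degree at most $d-1$. Repeat.
\end{proof}

\begin{defn}
For a linear form $\theta=\mu+x\mu'$ on $P[x]$, let
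$$c(\theta)~=~(P,P,\mu',-\mu)~,\quad\text{with pairing }\hat\mu~.$$
For a unilform $u$, let $r(u)$ be the form on $(P_1\oplus P_{-1})[x]$ given by
$$r(u)(p,f)~=~\langle p,f\rangle+\mu_{-1}(f)+x\mu_1(p)~.$$
\end{defn}

In $c(\theta)$ we have $\rho_1=-\nu$ and $\rho_{-1}=-1$. Thus $\rho=\nu$, and $c(\theta)$ is a unilform.

The constant term $\mu$ of $r(u)$ has
\begin{equation}\label{muhat}
\hat\mu((p,f),(p',f'))~=~\langle p+\rho_{-1}f,f'\rangle+\epsilon\overline{\langle p',f\rangle}~.
\end{equation}
It is therefore nonsingular, with lagrangian $P_1$. The endomorphism $\nu$ of $r(u)$ is
\begin{equation}\label{nu}
\nu(p,f)~=~(\rho p,-\rho_1p)~,
\end{equation}
which is nilpotent. So $r(u)$ is a linear form, and its class lies in $NL_{2n}(R)$. If $(V_1,V_{-1})$ is a lagrangian of $u$, then $V=V_1\oplus V_{-1}$ is a $\nu$-invariant lagrangian of $\mu$ on which $\mu'$ vanishes. Hence $V[x]$ is a lagrangian of $r(u)$. We obtain a natural homomorphism
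$$r~:~\UNil_{2n}(R)\to NL_{2n}(R)~.$$

\begin{lem}\label{ident}
{\rm(i)} For a linear form $\theta=\mu+x\mu'$, the form $r(c(\theta))$ is isometric to $\theta\oplus-\mu$.

{\rm(ii)} Every unilform $u$ is a reduction of $c(r(u))$.
\end{lem}
\begin{proof}
(i) Complete the square:
$$\hat\mu(p,f)-\mu(f)+x\mu'(p)~=~\theta(p)-\mu(p-f)~.$$

(ii) Write $r(u)=\mu+x\mu'$, and take $V_1=0\oplus P_{-1}$, $V_{-1}=0$. The first module of the reduction is $P_1$, with the form $\mu_1$. By (\ref{muhat}) the second is $V_1^\perp=\{(-\rho_{-1}f,f)\}\cong P_{-1}$, and the pairing between them is $\langle p,f\rangle$. The second form is
$$-\mu(-\rho_{-1}f,f)~=~\hat\mu_{-1}(f,f)-\mu_{-1}(f)~=~\mu_{-1}(f)~.\qedhere$$
\end{proof}

\subsection{Theorem A in even dimensions}

What remains is to see that $c$ depends only on the form over $R[x]$.

\begin{prop}\label{key}
If linear forms $\theta$ on $P[x]$ and $\theta'$ on $P'[x]$ are isometric, then $c(\theta)$ and $c(\theta')$ are reductions of one unilform.
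\end{prop}
\begin{proof}
Use the isometry to identify $P[x]=M=P'[x]$ and $\theta=\theta'$. Put $t=x^{-1}$, extend $\theta$ to $\widetilde M=R[x,t]\otimes_{R[x]}M$, and expand
$$\theta~=~\sum_ix^i\theta_i~.$$
Each $\theta_i$ is a quadratic form on the $R$-module $\widetilde M$, and $\hat\theta_{i+1}(v,w)=\hat\theta_i(v,tw)$. Let $\perp$ refer to $\hat\theta_0$. If $\Gamma\subset\widetilde M$ is an $R[t]$-submodule, then
$$\Gamma^\perp~=~\{v:\hat\theta(v,\Gamma)\subseteq tR[t]\}~.$$
If moreover $\theta_0$ and $\theta_1$ vanish on $\Gamma$, they descend to $\Gamma^\perp/\Gamma$, and we put
$$u(\Gamma)~=~(\Gamma^\perp/\Gamma,\;\Gamma^\perp/\Gamma,\;-\theta_1,\;-\theta_0)~,\quad\text{with pairing }\hat\theta_0~.$$

\emph{Step 1: the lattice $\Lambda=tP[t]$ gives $u(\Lambda)=c(\theta)$.}
Since $\theta=\mu+x\mu'$ is linear, its values on $\Lambda$ involve only negative powers of $x$. So $\theta_0$ and $\theta_1$ vanish on $\Lambda$. Let $\sigma=(1-x\nu)^{-1}=1+x\nu+\cdots$. This is an automorphism of $M$ with $\hat\theta(\sigma v,w)=\hat\mu(v,w)$, so that $\Lambda^\perp=\sigma(P[t])$. As $\widetilde M=M\oplus\Lambda$ and $\Lambda\subseteq\Lambda^\perp$,
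$$\Lambda^\perp~=~(M\cap\Lambda^\perp)\oplus\Lambda~=~\sigma P\oplus\Lambda~.$$
For $p\in P$ we have, modulo $x^2$,
$$\theta(\sigma p)~\equiv~\mu(p)+x\hat\mu(\nu p,p)+x\mu'(p)~=~\mu(p)-x\mu'(p)~.$$
Thus $\sigma$ identifies $c(\theta)$ with $u(\Lambda)$. In the same way $\Lambda'=tP'[t]$ gives $u(\Lambda')=c(\theta')$.

\emph{Step 2: a smaller lattice.}
Choose $N\geqslant0$ with $\Gamma=t^N\Lambda\subseteq\Lambda'$, and let $T=\Gamma^\perp/\Gamma$. Then $\Gamma^\perp=x^N\Lambda^\perp$, and the successive quotients of $\Gamma\subseteq\Lambda\subseteq\Lambda^\perp\subseteq\Gamma^\perp$ are
\begin{equation}\label{filt}
\bigoplus_{i=1}^Nt^iP~,\qquad\sigma P~,\qquad\bigoplus_{i=1}^Nx^i\sigma P~.
\end{equation}
So $T$ is stably f.g.\ free. The outer terms are perfectly paired, because $\hat\theta_0(x^i\sigma p,t^jp')=\delta_{ij}\hat\mu(p,p')$, and the middle term is perfectly paired with itself by Step 1. Being triangular, the pairing on $T$ is perfect. In $u(\Gamma)$ we have $\rho_1=-t$ and $\rho_{-1}=-1$, so $\rho=t$. This is nilpotent, as $\Gamma^\perp$ is f.g.\ over $R[t]$. Hence $u(\Gamma)$ is a unilform.

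\emph{Step 3: two reductions.}
Both $\Lambda$ and $\Lambda'$ lie between $\Gamma$ and $\Gamma^\perp$, and both are complements of $M$ in $\widetilde M$. Hence $G=\Lambda/\Gamma$ and $G'=\Lambda'/\Gamma$ are both complements of $M\cap\Gamma^\perp$ in $T$. So they are direct summands, and $G'\cong G\cong P^N$ is stably free. Both are $t$-invariant, and $\theta_0,\theta_1$ vanish on both. Thus $(G,G)$ and $(G',G')$ are sublagrangians of $u(\Gamma)$. The reductions are $u(\Lambda)$ and $u(\Lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem A in even dimensions]
The construction $c$ preserves orthogonal sums. If $\theta$ is constant, in particular if it is a standard hyperbolic form, then $c(\theta)$ has the lagrangian $(P,0)$. So by Lemmas \ref{red} and \ref{higman} and Proposition \ref{key}, $c$ defines a homomorphism $L_{2n}(R[x])\to\UNil_{2n}(R)$. By Lemma \ref{ident}, its restriction to $NL_{2n}(R)$ is inverse to $r$.
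\end{proof}

\subsection{Theorem A in odd dimensions}

Here we must keep track of torsion. A nilpotent endomorphism $\nu$ of a f.g.\ projective module $P$ has a class $[P,\nu]\in\Nil(R)$, which is additive in exact sequences and is zero if $\nu=0$. We use two facts from \cite[Chapter XII]{Bass}.
\begin{itemize}
\item[(K1)] The rule $[P,\nu]\mapsto[1-x\nu]$ is an isomorphism from $\Nil(R)$ onto $NK_1(R)=\ker(K_1(R[x])\to K_1(R))$.
\item[(K2)] There is a homomorphism $\partial:K_1(R[t,t^{-1}])\to\Nil(R)$ with $\partial[h]=[\coker h,t]$ for every endomorphism $h$ of $P[t]$ which is invertible over $R[t,t^{-1}]$. In particular $\partial$ kills $K_1(R)$ and multiplication by $t$.
\end{itemize}

Call an isomorphism $g:P[x]\to P'[x]$ \emph{simple} if $g(0)^{-1}g$ is trivial in $K_1(R[x])$. Allowing only forms with simple adjoint, and only simple isometries, gives the group $NL_{2n}^s(R)$. By (K1), a linear form is simple if and only if $[P,\nu]=0$.

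Call a unilform \emph{simple} if $[P_1,\rho]=0$, and a sublagrangian \emph{simple} if $[V_1,\rho]=0$. These conditions express the vanishing of the classes in Waldhausen's group $\Nil(R;R,R)$, since $(P_1,P_{-1},\rho_1,\rho_{-1})\mapsto[P_1,\rho]$ is an isomorphism of that group with $\Nil(R)$ (the Nil--Nil theorem of \cite{DKR}). Simple unilforms modulo those with a simple lagrangian form Cappell's group $\UNil^s_{2n}(R)$.

\begin{prop}\label{simple}
The map $r:\UNil^s_{2n}(R)\to NL^s_{2n}(R)$ is a natural isomorphism.
\end{prop}
\begin{proof}
We check each step of the preceding proof.

The lagrangian in Lemma \ref{red} has class $[V_1,\rho]+[V_{-1}^\perp/V_1,\rho]$, so it is simple when the sublagrangian and the reduction are. The map $c$ preserves simplicity because $\rho=\nu$, and $r$ does so by (\ref{nu}). If $u$ and its lagrangian are simple, the isomorphism $(P/V)[x]\to V^*[x]$ induced by $r(u)$ has torsion $[P,\nu]-[V,\nu]=0$, where $P=P_1\oplus P_{-1}$. So $r(u)$ is simply isometric to a hyperbolic form. The isometries in Lemmas \ref{higman} and \ref{ident}(i) are unipotent or constant, hence simple. The sublagrangian in Lemma \ref{ident}(ii), and the lagrangian $(P,0)$ for a constant form, have $\rho=0$.

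Finally, suppose that the forms and the isometry $g:P[x]\to P'[x]$ in Proposition \ref{key} are simple. Identify $P'$ with $P$ by $g(0)$. The outer terms of (\ref{filt}) have filtrations on whose quotients $t=0$. Hence $[G,t]=0$ and $[T,t]=[P,\nu]=0$. The module $G'$ is the cokernel of $t^Ng:\Lambda\to\Lambda'$, so (K2) gives $[G',t]=\partial[t^Ng]=0$.
\end{proof}

\begin{proof}[Proof of Theorem A in odd dimensions]
Let $S=R[z,z^{-1}]$, with $\bar z=z^{-1}$. By definition \cite{Ca},
$$\UNil_{2n-1}(R)~=~\coker\big(\UNil^s_{2n}(R)\to\UNil^s_{2n}(S)\big)~.$$
The Laurent splitting theorem of Shaneson and Ranicki \cite{Sh,RII}, applied to $R[x]$ and to $R$, gives a natural split exact sequence
\begin{equation}\label{sh}
0\to NL^s_{2n}(R)\to NL^s_{2n}(S)\to NL_{2n-1}(R)\to0~.
\end{equation}
(By the Rothenberg sequence, $NL^s$ does not depend on which torsions are allowed in the constant summand $K_1(R)$.) Apply Proposition \ref{simple} to $R$ and $S$, and take cokernels.
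\end{proof}

\section{Linking forms and the proof of Theorem B}

Put $A=\Z[x]$, $k=\F_2[x]$ and
$$C~=~xk/\wp(xk)~\cong~\coker(\wp:k/\F_2\to k/\F_2)~.$$
The map $\wp$ is injective on $k/\F_2$, since it doubles positive degrees. The monomials $x^m$ with $m$ odd are a basis of $C$, and together with $1$ they are a basis of $k/\wp k$.

\subsection{The even-dimensional groups}

\begin{prop}\label{zero}
$\UNil_0(\Z)=0$.
\end{prop}
\begin{proof}
In a nonzero unilform $\rho_{-1}\rho_1$ is nilpotent, so some $\rho_\delta$ has a nonzero kernel $V_\delta$. This is a direct summand. On it $2\mu_\delta(v)=\hat\mu_\delta(v,v)=0$, and $\mu_\delta$ is integer valued, so $\mu_\delta$ vanishes. Reduce by $V_\delta$, with $V_{-\delta}=0$, and use induction on the rank.
\end{proof}

\begin{prop}\label{arf}
For $B=A$ and for $B=k$, the Arf invariant is an isomorphism $L_2(B)\to k/\wp k$. Hence $NL_2(\Z)\cong NL_2(\F_2)\cong C$.
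\end{prop}
\begin{proof}
In both cases $\mu$ takes values in $k$ and $\hat\mu$ is alternating. As f.g.\ projective $B$-modules are free \cite{Se}, every nonsingular form is a sum of planes $[a,b]$. Such a plane has a basis $e,f$ with $\hat\mu(e,f)=1$, $\mu(e)=a$ and $\mu(f)=b$.

Arf's invariant \cite{Arf} over the field $\F_2(x)$ is a homomorphism on the Witt group which sends $[a,b]$ to the class of $ab$. It takes values in $k/\wp k$, which embeds in $\F_2(x)/\wp\F_2(x)$ because $k$ is integrally closed.

In $L_2(B)$ we have
\begin{equation}\label{rel}
\begin{aligned}
[a,b]&=[b,a]~,&\qquad[a,b]+[a',b]&=[a+a',b]~,\\
[ad^2,b]&=[a,bd^2]~,&[a,d]&=[a,ad^2]~.
\end{aligned}
\end{equation}
For the first relation use the basis $f,-e$. For the second, the pairs $e+e',f$ and $e',f'-f$ split the sum as $[a+a',b]\oplus[a',0]$, and $[a',0]$ is hyperbolic. In particular $2L_2(B)=0$. For the third, $e+de'$ and $df-f'$ span a lagrangian of the sum of the two sides. For the fourth, $f+de$ spans a lagrangian of $[a,d+ad^2]$.

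So the classes $[x^i,x^j]$ generate. If $i$ or $j$ is even, then $[x^i,x^j]=[1,x^{i+j}]$. If both are odd, with $i+j=2m+2$, then $[x^i,x^j]=[x,x^{2m+1}]=[x,x^m]$, which has smaller total degree. Also $[1,x^{2m}]=[1,x^m]$. By induction, $L_2(B)$ is spanned by the $[1,x^m]$ with $m$ zero or odd. Their Arf invariants are a basis of $k/\wp k$.
\end{proof}

\subsection{Linking forms}

Let $D=A[1/2]/A$. An \emph{$\epsilon$-quadratic linking form} over $A$ is a f.g.\ $A$-module $T$ of projective dimension at most $1$, killed by a power of $2$, with a nonsingular $\epsilon$-symmetric pairing $\lambda:T\times T\to D$ and a function $q:T\to D/(1-\epsilon)D$ such that
$$q(av)=a^2q(v),\quad q(v+w)=q(v)+q(w)+\lambda(v,w),\quad\lambda(v,v)=(1+\epsilon)q(v).$$
A \emph{lagrangian} is a submodule $L=L^\perp$ on which $q$ vanishes and for which $T/L$ has projective dimension at most $1$. Let $\cL_\epsilon$ be the Witt group of linking forms modulo those with a lagrangian. The localization theorem \cite[\S\S3.2, 3.4]{RES} gives an exact sequence
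$$L_{2n}(A)\to L_{2n}(A[1/2])\to\cL_\epsilon\to L_{2n-1}(A)\to L_{2n-1}(A[1/2])$$
with $\epsilon=(-1)^n$. The ring map $A\to\Z\to A$, $x\mapsto0$, acts on this sequence by a projection $\pi$. Put $N\cL_\epsilon=\ker(\pi:\cL_\epsilon\to\cL_\epsilon)$.

We recall Karoubi's argument \cite{Ka} that $NL_*(\Z[1/2])=0$. If $1/2\in R$, the finite binomial series $(1-x\nu)^{1/2}$ is an isometry from a linear form to its constant term, so $NL_{2n}(R)=0$. The rings $\Z[1/2]$ and $\Z[1/2][z,z^{-1}]$ are regular, so they have $NK_1=0$ \cite{Bass} and $NL^s=NL$. Now (\ref{sh}) gives the odd case. By Theorem A, therefore,
\begin{equation}\label{loc}
\UNil_1(\Z)\cong N\cL_{-1}~,\qquad\UNil_3(\Z)\cong N\cL_{+1}~.
\end{equation}

A f.g.\ module $T$ killed by a power of $2$ has projective dimension at most $1$ if and only if every element of $A\setminus2A$ acts injectively on it. Indeed, a free resolution of length one embeds $T$ in a sum of copies of $D$. Conversely, under the injectivity condition the kernels of the powers of $2$ filter $T$, with quotients which are torsion-free, hence free, over $k$. On these modules $\Hom_A(-,D)=\operatorname{Ext}^1_A(-,A)$ is an exact duality.

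Thus $T$ embeds in its localization $T_{(2)}$, which has finite length over the discrete valuation ring $A_{(2)}$. The \emph{saturation} of a submodule $N$ is $\overline N=T\cap N_{(2)}$, and $T/\overline N$ again has projective dimension at most $1$. If $q$ and $\lambda$ vanish on $N$, they vanish on $\overline N$. The \emph{reduction} $N^\perp/\overline N$ is then a linking form, which is Witt equivalent to $T$ by the argument of Lemma \ref{red}.

In particular, if $q(v)=0$ for some $v\neq0$, reduction by $Av$ lowers the length of $T_{(2)}$. So every class has an \emph{anisotropic} representative, in which $q(v)\neq0$ for all $v\neq0$. For $\epsilon=-1$ the function $q$ takes values in $D/2D=0$. Hence
\begin{equation}\label{minus}
\cL_{-1}=0~.
\end{equation}
From now on $\epsilon=1$ and $\cL=\cL_{+1}$. The next lemma is a standard one.

\begin{lem}\label{cancel}
A linking form which is zero in $\cL$ has a lagrangian.
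\end{lem}
\begin{proof}
Let $N$ be a lagrangian of $T'$ and $L$ a lagrangian of $T\oplus T'$. Localize at $(2)$, so that $\perp$ is an order-reversing involution on submodules of $T\oplus T'$. Then $q$ vanishes on $K=(L\cap N^\perp)+N$, and the modular law gives $K^\perp=(L+N)\cap N^\perp=K$. So $K/N$ is a lagrangian of $N^\perp/N=T_{(2)}$. Intersect it with $T$.
\end{proof}

\subsection{Characteristic elements}

Every element of $k$ is uniquely of the form $a_0^2+xa_1^2$. So if $U$ is a f.g.\ free $k$-module, an additive function $\phi:U\to k$ with $\phi(av)=a^2\phi(v)$ is uniquely of the form $\phi_0^2+x\phi_1^2$, with $\phi_0,\phi_1\in\Hom_k(U,k)$.

\begin{lem}\label{wu}
Let $b$ be a symmetric bilinear form on a $k$-module $U$, and let $c_0,c_1\in U$ satisfy
\begin{equation}\label{char}
b(v,v)~=~b(v,c_0)^2+x\,b(v,c_1)^2\qquad(v\in U)~.
\end{equation}
Then $b(c_1,c_1)=b(c_0,c_1)=0$ and $b(c_0,c_0)\in\F_2$.
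\end{lem}
\begin{proof}
Put $m=b(c_1,c_1)$, so that $m=b(c_0,c_1)^2+xm^2$. If $m\neq0$, the right side has degree at least $2\deg m+1$, which is impossible. So $m=0$ and $b(c_0,c_1)=0$. Now $v=c_0$ gives $b(c_0,c_0)=b(c_0,c_0)^2$.
\end{proof}

Let $W\subseteq\cL$ be the subgroup of classes of forms killed by $2$.

\begin{prop}\label{dev}
$N\cL\subseteq W$.
\end{prop}
\begin{proof}
Let $E$ be the linking form on $(A/4A)e$ with $q(ae)=a^2/8$. We show that for anisotropic $T$, either $[T]$ or $[T]+[E]$ lies in $W$. This suffices, because $N\cL=(1-\pi)\cL$, $\pi W\subseteq W$ and $\pi[E]=[E]$.

If $2^mT=0$, then $2^{m+1}q(v)=2^m\lambda(v,v)=0$. For $m\geqslant3$ this gives $q(2^{m-1}v)=2^{2m-2}q(v)=0$, so $2^{m-1}T=0$. Hence $4T=0$.

Identify $k$ with $\frac12A/A\subset D$. Let $T_2=\{v:2v=0\}$, and let $U=T/T_2\cong2T$, a free $k$-module. The pairing $\lambda$ identifies $T_2^\perp$ with $\Hom_k(U,k)$, and $2T\subseteq T_2^\perp\subseteq T_2$. So $\lambda$ vanishes on $T_2^\perp$, and $q$ is additive there, with values in $k$. Hence there are $c_0,c_1\in U$ with
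$$q(s)~=~\lambda(s,c_0)^2+x\,\lambda(s,c_1)^2\qquad(s\in T_2^\perp)~.$$
The form $b(v,w)=\lambda(2v,w)$ on $U$ has $b(v,v)=q(2v)$, so it satisfies (\ref{char}). By Lemma \ref{wu}, $q(2c_1)=0$, and anisotropy gives $c_1=0$ in $U$. Thus $q(2v)=b(v,c_0)^2$, and by anisotropy again $b(-,c_0):U\to k$ is injective.

If $U=0$, then $[T]\in W$. Otherwise $c_0\neq0$, so $b(c_0,c_0)=1$ and $2v=b(v,c_0)\cdot2c_0$ for all $v\in T$. The element $w=(2c_0,2e)$ of $T\oplus E$ has $q(w)=\frac12+\frac12=0$. If $(v,ae)\in w^\perp$, then $b(v,c_0)\equiv a\pmod2$, so $2(v,ae)=aw$. The reduction of $T\oplus E$ by $Aw$ is therefore killed by $2$.
\end{proof}

\subsection{The groups $\UNil_n(\Z)$ in all dimensions}

Write a linking form killed by $2$ as $\lambda=b/2$, $q=Q/4$. Here $b$ is a nonsingular symmetric form on a f.g.\ free $k$-module $U$, and $Q:U\to A/4A$ satisfies
$$Q(v+w)=Q(v)+Q(w)+2b(v,w)~,\qquad Q(v)\equiv b(v,v)\pmod2~.$$
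There are unique $c_0,c_1\in U$ satisfying (\ref{char}). Put
$$\beta(U)~=~(Q(c_0),Q(c_1))~\in~(A/4A)^2~.$$
This is additive, and it changes sign with the form. If $L$ is a lagrangian, then (\ref{char}) gives $c_0,c_1\in L^\perp=L$, so $\beta(U)=0$. By Lemma \ref{cancel}, $\beta$ is a well defined homomorphism on $W$.

\begin{prop}\label{three}
There is an exact sequence
$$0\to C\to N\cL\xrightarrow{\beta/2}xk\times k\to0~.$$
\end{prop}
\begin{proof}
\emph{The target.} The form obtained from $U$ by setting $x=0$ has characteristic elements $c_0|_{x=0}$ and $0$. So for $[U]\in N\cL$ the constant term of $Q(c_0)$ is zero. By Lemma \ref{wu}, $Q(c_0)$ is constant modulo $2$ and $Q(c_1)$ is zero modulo $2$. With Proposition \ref{dev}, this shows that $\beta/2$ maps $N\cL$ to $xk\times k$.

\emph{The kernel.} A nonsingular quadratic form $\mu$ over $k$ gives a linking form with $Q=2\mu$ and $c_0=c_1=0$. This defines a map
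$$\iota~:~L_2(k)=L_0(k)\to\ker\beta~,$$
which commutes with $\pi$ and is injective by Lemma \ref{cancel}. Suppose $\beta(U)=0$. As $b(c_0,c_1)=0$, the function $Q$ vanishes on the span of $c_0$ and $c_1$. In the reduction by this span, $b(v,v)=0$ for all $v$ by (\ref{char}), so $Q$ has the form $2\mu$. Thus $\iota$ is onto. By Proposition \ref{arf}, $\ker\beta\cap N\cL\cong NL_2(\F_2)\cong C$.

\emph{The image.} For $p\in\{1,x\}$ and $g\in k$, let $U_{p,g}$ have basis $e,f$ and
$$Q(ae+df)~=~pa^2+2ad+2gd^2~.$$
Then $(c_0,c_1)=(f,0)$ if $p=1$, and $(c_0,c_1)=(0,f)$ if $p=x$. So
$$\beta(U_{1,g})=(2g,0)~,\qquad\beta(U_{x,h})=(0,2h)~.$$
For $g\in xk$ and $h\in k$ both forms represent elements of $N\cL$: at $x=0$ they have the lagrangians spanned by $f$ and by $e$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem B]
Dimension $0$ is Proposition \ref{zero}. Dimension $1$ follows from (\ref{loc}) and (\ref{minus}). Dimension $2$ follows from Theorem A and Proposition \ref{arf}. Dimension $3$ follows from (\ref{loc}) and Proposition \ref{three}, as $xk\cong k$. The groups $C$ and $k\times k$ are infinite and killed by $2$, which gives the last assertion.
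\end{proof}

\begin{rem}
The extension, found in \cite{CD,BR}, can also be read off. Reduce $U_{p,g}\oplus U_{p,g}$ by $(f,f)$. The result has basis $(e,e),(f,0)$, and is $\iota[p,g]$. So if $(\beta/2)(y)=(g,h)$, then $2y$ is the class of $g+xh$ in $C$. This map $xk\times k\to C$ is onto and has infinite kernel. Hence
$$\UNil_3(\Z)~\cong~\bigoplus_1^\infty\Z_4\oplus\bigoplus_1^\infty\Z_2~.$$
\end{rem}

\end{document}
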